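# Invariant Poisson realizations from a single flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Vallejo–Vorobiev averaging theorem, which produces an invariant model of a Poisson structure near a possibly singular symplectic leaf. We construct the normalizing diffeomorphism first and define the model as a pull-back. Its smoothness and its Jacobi identity then need no proof, and no Dirac structure, Schouten bracket or theorem on gauge transformations is used. This order of argument is made possible by applying the averaging homotopy operator twice. The same step removes the hypothesis that the group fixes the leaf pointwise.

## 1. Statement and previous work

### Setting

Let $(M,\Pi)$ be a Poisson manifold. Write $\Pi^\sharp\alpha=i_\alpha\Pi$, and $b^\flat v=i_vb$ for a 2-form $b$.

The manifold $M$ is partitioned into injectively immersed symplectic leaves $(L,\omega_L)$ [W]. At each point of $L$,

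$$
v=\Pi^\sharp\alpha\quad\Longleftrightarrow\quad v\in TL\ \text{ and }\ i_v\omega_L=-\alpha|_L. \tag{1}
$$

Throughout, $|_L$ means pull-back to $L$. Leaves need not be compact, closed or embedded.

Let a compact connected Lie group $G$ act on $M$, with infinitesimal generators $a_M$, $a\in\mathfrak g$. The action is *compatible* with $\Pi$ if

$$
a_M=\Pi^\sharp\rho_a
$$

for some linear map $\rho:\mathfrak g\to\Omega^1(M)$. A compatible action need not preserve $\Pi$. We write $\langle\eta\rangle=\int_G g^*\eta\,dg$ for the Haar average.

Fix a compactly supported probability measure $\nu$ on $\mathfrak g$ whose image under $\exp$ is Haar measure. Vallejo and Vorobiev take $\exp^*dg$ on the domain bounded by the tangent cut locus; any choice will do. For a linear map $\lambda:\mathfrak g\to\Omega^1(M)$, put

$$
K\lambda=\int_{\mathfrak g}\int_0^1(\exp ta)^*\lambda_a\,dt\,d\nu(a). \tag{2}
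$$

This is a smooth 1-form on $M$, being the integral of a smooth family over a compact set. The operator $K$ is called $\delta^G$ in [VV]. Set $\Theta=K\rho$.

**Theorem 1.** *Suppose the action is compatible with $\Pi$. Let $S$ be a symplectic leaf such that $\rho_a|_S$ is closed for every $a\in\mathfrak g$. Then $S$ has a $G$-invariant open neighbourhood $N$ with the following properties.*

*(a) The formula*

$$
\overline\Pi^\sharp=\Pi^\sharp\circ\big(\mathrm{Id}+(d\Theta)^\flat\circ\Pi^\sharp\big)^{-1} \tag{3}
$$

*defines a $G$-invariant Poisson structure on $N$.*

*(b) There is an open embedding $\phi:N\to M$ that fixes every point of $S$ and satisfies $\phi^*\Pi=\overline\Pi$.*

### What was known

Vallejo and Vorobiev [VV, Theorem 4.1] proved (a). They proved (b) under the additional hypothesis that $G$ fixes every point of $S$. Their proof has four stages.

1. A standard averaging identity, which they credit to [MMR], gives $\langle\omega_L\rangle=\omega_L-d\Theta|_L$.
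2. They build an averaged Dirac structure. This uses the correspondence between Dirac structures and smooth presymplectic foliations, and the theorem that gauge transformations preserve Dirac structures [C, SW].
3. They choose a complement to $TS$ and invert the operators $\mathrm{Id}+t(d\Theta)^\flat\Pi^\sharp$ along $S$. With stage 2, this gives a path of Poisson structures $\Pi_t$ from $\Pi$ to $\overline\Pi$.
4. They invoke the Poisson version of Moser's lemma for this path.

Stage 4 has several known proofs: by restriction to leaves (Alekseev and Meinrenken [AM, §3.3]), by Schouten calculus (Frejlich and Mărcuț [FM]), and by Courant automorphisms (Meinrenken [Me]). Each takes a path of Poisson structures as its input, so each leaves stages 2 and 3 in place.

The simplest earlier proof we know is therefore that of [VV], with stage 4 taken from [AM]. The later papers [VV2, AHV] on this averaging procedure also work through Dirac structures.

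### What is new

We prove (b) first, and (a) becomes a consequence. The obstacle to doing so is that, under the hypothesis of (a), the form $\Theta|_S$ is only closed. The Moser vector field built from $\Theta$ then need not vanish on $S$. We replace $\Theta$ by

$$
\theta=K\big(a\mapsto -i_{a_M}d\Theta\big).
$$

This form has the same differential as $\Theta$ on every leaf, and its pull-back to $S$ is zero. There are three consequences.

* Stage 2 disappears. No path of Poisson structures is constructed, and no Jacobi identity or involutivity condition is checked or quoted for any new object.
* Stage 3 needs no complement and becomes a one-line kernel argument. In stage 4, the classical identity for differential forms suffices.
* The fixed-point hypothesis is removed. The remaining hypothesis on $S$ is necessary (Section 3).

We keep the averaging identity of stage 1 and Moser's method [Mo], run leaf by leaf as in [AM]. Both are derived below. Apart from the existence of the leaves and of $\nu$, which the statement presupposes, the proof uses only Cartan's formula and the basic theory of ordinary differential equations.

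## 2. Proof of Theorem 1

A time-dependent vector field tangent to all leaves restricts to a smooth field on each leaf. Its flow preserves each leaf and restricts there to the flow of that field. Indeed, by uniqueness of solutions, the times that a trajectory spends in a given leaf form an open set, and an interval is connected. In particular, the connected group $G$ acts smoothly on each leaf. Put $\overline\omega_L=\langle\omega_L\rangle$.

**A primitive that vanishes on $S$.** Let $\eta$ be a closed 2-form on a leaf $L$, and suppose $i_{a_M}\eta=-\lambda_a|_L$ for all $a$. Cartan's formula gives

$$
\frac{d}{dt}(\exp ta)^*\eta=-d\big((\exp ta)^*\lambda_a\big)\big|_L .
$$

Integrating in $t$ and $a$ yields

$$
\eta-\langle\eta\rangle=d(K\lambda)|_L. \tag{4}
$$

Take $\eta=\omega_L$ and $\lambda=\rho$. Then $d\Theta|_L=\omega_L-\overline\omega_L$, which has average zero. Also $d\Theta|_S=0$ by (2), since each $\rho_a|_S$ is closed.

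Now apply (4) again, with $\eta=d\Theta|_L$ and $\lambda_a=-i_{a_M}d\Theta$. Here $\langle\eta\rangle=0$, and $\lambda_a|_S=0$ because $a_M$ is tangent to $S$. So $\theta=K\lambda$ satisfies

$$
d\theta|_L=\omega_L-\overline\omega_L\ \text{ for every leaf }L,\qquad \theta|_S=0. \tag{5}
$$

**A linear identity.** For a 2-form $b$ on $M$, put $A_b=\mathrm{Id}+b^\flat\Pi^\sharp$. By (1),

$$
i_{\Pi^\sharp\alpha}(\omega_L-b|_L)=-(A_b\alpha)|_L. \tag{6}
$$

Hence $A_b$ is invertible wherever $\omega_L-b|_L$ is nondegenerate. Indeed, $A_b\alpha=0$ then forces $\Pi^\sharp\alpha=0$, so $\alpha=A_b\alpha=0$.

**The flow.** On each leaf consider the closed forms $\omega_t=\omega_L-(1-t)\,d\theta|_L$. By (5), $\omega_0=\overline\omega_L$ and $\omega_1=\omega_L$. The vector field

$$
Z_t=\Pi^\sharp A_{(1-t)d\theta}^{-1}\,\theta
$$

is smooth on the open subset of $\mathbb R\times M$ where the inverse exists. It is tangent to the leaves, and (6) gives

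$$
i_{Z_t}\omega_t=-\theta|_L .
$$

On $S$ we have $\omega_t=\omega_S$ and $\theta|_S=0$. So $Z_t$ is defined and equal to zero at every point of $S$, for all $t$.

Let $\phi_t$ be its flow, starting at time $0$. The open set $U$ of points whose trajectory exists up to time $1$ contains $S$. The map $\phi=\phi_1:U\to M$ is an open embedding that fixes $S$ pointwise. On $U\cap L$,

$$
\frac{d}{dt}\phi_t^*\omega_t=\phi_t^*\big(\dot\omega_t+d\,i_{Z_t}\omega_t\big)=\phi_t^*\big(d\theta|_L-d\theta|_L\big)=0 .
$$

Therefore $\phi^*\omega_L=\overline\omega_L$.

**Conclusion.** Let $N=M\setminus G\cdot(M\setminus U)$. This set is invariant, it is open because $G$ is compact, and $S\subset N\subset U$.

*Define* $\overline\Pi=\phi^*\Pi$ on $N$. It is a Poisson structure because $\Pi$ is. Since $\phi$ moves each point within its leaf, transporting (1) by $\phi$ gives

$$
v=\overline\Pi^\sharp\alpha\quad\Longleftrightarrow\quad v\in TL\ \text{ and }\ i_v\overline\omega_L=-\alpha|_L. \tag{7}
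$$

The condition on the right is $G$-invariant, so $\overline\Pi$ is $G$-invariant.

Finally, $\omega_L-d\Theta|_L=\overline\omega_L=\phi^*\omega_L$ is nondegenerate on $N\cap L$, so $A_{d\Theta}$ is invertible on $N$. Comparing (6) with (7) gives $\Pi^\sharp=\overline\Pi^\sharp A_{d\Theta}$, which is (3). $\qquad\blacksquare$

## 3. Sharpness and an example

**The hypothesis on $S$ is necessary.** Suppose that $\phi^*\Pi$ is $G$-invariant for some open embedding $\phi$ fixing $S$ pointwise. Then $(S,\omega_S)$ is a symplectic leaf of $\phi^*\Pi$, so $\omega_S$ is invariant. Hence $d\rho_a|_S=-\mathcal L_{a_M}\omega_S=0$.

Thus, for a compatible action, an invariant realization that is the identity on $S$ exists if and only if $G$ preserves $\omega_S$.

**Several leaves.** The forms $\Theta$ and $\theta$ and the flow do not depend on $S$. One pair $(N,\phi)$ therefore works for all leaves on which $G$ acts symplectically.

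**An example with no fixed points.** Let $M=S^2\times\mathfrak{so}(3)^*$. Let $z$ be the height function on the unit sphere, and let $c=|\xi|^2$ be the quadratic Casimir on the second factor. Consider the Poisson structure

$$
\Pi=e^{cz}\,\Pi_{S^2}+\Pi_{\mathfrak{so}(3)^*}.
$$

The diagonal action of $SO(3)$ is compatible, with $\rho_a=e^{-cz}dh_a+d\ell_a$, where $h_a$ and $\ell_a$ are the usual Hamiltonians on the two factors.

On the singular leaf $S=S^2\times\{0\}$ the action is symplectic and transitive. It does not preserve $\Pi$ on any neighbourhood of $S$. The mean of $e^{-cz}$ over the sphere is $(\sinh c)/c$, so Theorem 1 shows that near $S$ the structure $\Pi$ is isomorphic to

$$
\overline\Pi=\frac{c}{\sinh c}\,\Pi_{S^2}+\Pi_{\mathfrak{so}(3)^*}.
$$

The isomorphism statement in [VV] does not apply here, since $M^G$ is empty.

## 4. The two coupling theorems

The proof of the main theorem is complete. For completeness, we show that the other two theorems of [VV] follow quickly from the same identities.

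Let $\mathbb V$ be the tangent bundle of a regular foliation of $M$, and let $\mathbb V^0$ be its annihilator. Given a complement $\mathbb H$ of $\mathbb V$, split each covector as $\alpha=\alpha_{1,0}+\alpha_{0,1}\in\mathbb V^0\oplus\mathbb H^0$, and bigrade other tensors accordingly. In both results the generators $a_M$ are tangent to the foliation, so $G$ preserves $\mathbb V$.

### Coupling Poisson structures

The structure $\Pi$ is *coupling* if it is nondegenerate on $\mathbb V^0$. Equivalently, $\mathbb H=\Pi^\sharp\mathbb V^0$ is a complement of $\mathbb V$. Then $\Pi(\mathbb V^0,\mathbb H^0)=0$, so $\Pi=\Pi_{2,0}+\Pi_{0,2}$, with components in $\wedge^2\mathbb H$ and $\wedge^2\mathbb V$.

**Corollary 2** ([VV, Theorem 5.1]). *Let $\Pi$ be coupling, and suppose $a_M=\Pi_{0,2}^\sharp\mu_a$ for a linear map $\mu:\mathfrak g\to\Omega^1(M)$. Let $S$ be a leaf with $TM=TS\oplus\mathbb V$ along $S$. Then Theorem 1 applies with $\rho=\mu_{0,1}$. On an invariant neighbourhood of $S$, the structure $\overline\Pi$ is coupling, both of its components are invariant, and*

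$$
\overline\Pi_{0,2}^\sharp=\Pi_{0,2}^\sharp\circ\big(\mathrm{Id}+(d\Theta)_{0,2}^\flat\circ\Pi_{0,2}^\sharp\big)^{-1}.
$$

*Proof.* Since $\Pi_{0,2}^\sharp\alpha=\Pi^\sharp\alpha_{0,1}$, we have $a_M=\Pi^\sharp\rho_a$. Along $S$ we have $a_M\in TS\cap\mathbb V=0$, so $\rho_a|_S=0$ and Theorem 1 applies.

By (1) and (7), $\overline\Pi=\Pi$ along $S$. Thus the open invariant set where $\overline\Pi$ is nondegenerate on $\mathbb V^0$ contains $S$. On this set the two components are determined by $\overline\Pi$ and $\mathbb V$, so they are invariant.

The image of $\Pi_{0,2}^\sharp$ is $W=TL\cap\mathbb V$, and $\omega_L(\Pi_{0,2}^\sharp\alpha,w)=-\alpha(w)$ for $w\in W$. So $\omega_L|_W$ is nondegenerate, and (1) holds for $\Pi_{0,2}$ with $(W,\omega_L|_W)$ in place of $(TL,\omega_L)$. Likewise, (7) holds for $\overline\Pi_{0,2}$ with the form

$$
\overline\omega_L|_W=\omega_L|_W-(d\Theta)_{0,2}|_W .
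$$

Identity (6) is pointwise linear algebra, so it applies to $\Pi_{0,2}$. It gives the stated formula exactly as it gave (3). $\blacksquare$

### Coupling Dirac structures

The last statement concerns Dirac structures, and we use two standard facts about them.

* A Dirac structure $D$ has leaves $L$ carrying closed 2-forms $\omega_L$. A pair $(v,\alpha)$ lies in $D$ exactly when the right side of (1) holds [C].
* If $b$ is a closed 2-form, then $\{(v,\alpha+i_vb):(v,\alpha)\in D\}$ is a Dirac structure [SW]. Its leafwise forms are $\omega_L-b|_L$.

Identity (4) holds on these leaves with the same proof.

*Geometric data* consist of a projection $\gamma:TM\to\mathbb V$ with kernel $\mathbb H$, a form $\sigma\in\Gamma(\wedge^2\mathbb V^0)$, and a Poisson bivector $P\in\Gamma(\wedge^2\mathbb V)$. On $W=\operatorname{im}P^\sharp$, define the nondegenerate form $\tau(P^\sharp\alpha,w)=-\alpha(w)$. The structure $D$ is *coupling* with these data if

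$$
D=\{(X+P^\sharp\alpha,\ \alpha-i_X\sigma):X\in\mathbb H,\ \alpha\in\mathbb H^0\}.
$$

Equivalently,

$$
TL=\mathbb H\oplus W,\qquad \omega_L(u,v)=\sigma(u,v)+\tau(\gamma u,\gamma v). \tag{8}
$$

A local vector field $X$ is *projectable* if $[X,\Gamma(\mathbb V)]\subset\Gamma(\mathbb V)$. For $Q\in\Gamma(\mathbb V^0)$ and projectable $X,Y$, write

$$
\begin{aligned}
\Xi^Q(X)&=P^\sharp d(Q(X)),\\
\tfrac12\{Q\wedge Q\}_P(X,Y)&=P\big(d(Q(X)),d(Q(Y))\big),\\
d^\gamma_{1,0}Q(X,Y)&=dQ(X-\gamma X,\,Y-\gamma Y).
\end{aligned}
$$

**Proposition 3** ([VV, Theorem 7.1]). *Let $D$ be coupling with data $(\gamma,\sigma,P)$. Suppose $a_M=P^\sharp\mu_a$, where $\mu$ is linear and $d\mu_a=0$. Put $Q=-K\mu_{1,0}$. Then the forms $\overline\omega_L=\langle\omega_L\rangle$ define a coupling Dirac structure with invariant data $(\overline\gamma,\overline\sigma,P)$, where*

$$
\overline\gamma=\langle\gamma\rangle=\gamma-\Xi^Q,\qquad
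\overline\sigma=\langle\sigma\rangle+\tfrac12\langle\{Q\wedge Q\}_P\rangle-d^{\overline\gamma}_{1,0}\langle Q\rangle .
$$

*Proof.* The action is locally Hamiltonian for $P$, so it preserves $P$, $W$ and $\tau$. It also preserves $\mathbb V$, so $Q\in\Gamma(\mathbb V^0)$.

Since $K\mu$ is closed, (4) with $\lambda=\mu_{0,1}$ gives $\overline\omega_L=\omega_L-dQ|_L$. These forms therefore define a Dirac structure.

The average $\overline\gamma=\langle\gamma\rangle$ is again a projection onto $\mathbb V$. Since $\mathrm{Id}-\gamma$ takes values in $TL$, so does $\mathrm{Id}-\overline\gamma$. Hence $TL=\ker\overline\gamma\oplus W$. For $u\in TL$ and $w\in W$, equation (8) and its average read

$$
\omega_L(u,w)=\tau(\gamma u,w),\qquad \overline\omega_L(u,w)=\tau(\overline\gamma u,w). \tag{9}
$$

Thus (8) holds for $\overline\omega_L$ with data $(\overline\gamma,\overline\sigma,P)$, where $\overline\sigma\in\Gamma(\wedge^2\mathbb V^0)$ agrees with $\overline\omega_L$ on $\ker\overline\gamma$. These data are invariant.

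Subtract the two equations in (9). For a projectable section $X$ of $\mathbb H$, this gives

$$
\tau\big((\gamma-\overline\gamma)X,w\big)=dQ(X,w)=-w(Q(X)).
$$

So $\gamma-\overline\gamma=\Xi^Q$ on $\mathbb H$. Both sides vanish on $\mathbb V$, so they are equal.

On $\ker\overline\gamma$ we therefore have $\gamma=\Xi^Q$. Restricting $\overline\omega_L=\omega_L-dQ|_L$ to this subspace and using (8) gives

$$
\overline\sigma=\sigma+\tfrac12\{Q\wedge Q\}_P-d^{\overline\gamma}_{1,0}Q .
$$

Average this identity. Since $\overline\sigma$ and $\overline\gamma$ are invariant, the stated formula follows. $\blacksquare$
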